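# Gaussian conductance fluctuations in quasi-ballistic random superlattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study coherent transport through a superlattice of $N$ blocks, each chosen at random to be a host quantum well or a dimer of wells of another thickness. The disorder need not be weak. We prove that the finite-temperature conductance of a single sample is a deterministic term of order $N^{-1/2}$ plus an asymptotically Gaussian fluctuation of exact order $N^{-3/4}$. Both terms are universal up to two constants, which we give in terms of the layer parameters. The result also holds under a bias of order $N^{-1/2}$. There it yields a universal current–voltage characteristic with a region of negative differential conductance.

## I. Introduction

Short-range correlations can make a disordered chain transparent at isolated energies [1]. Domínguez-Adame, Sánchez and Diez [2] showed that this occurs in a superlattice (SL) with randomly placed dimer quantum wells (a DQWSL). They located the resonant energy $E_r$, found good transmission around it numerically, and proposed to detect it in the dc conductance. Numerical work at finite temperature and in an electric field [3], and an experiment [4], support this picture.

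The rigorous theory of such resonances has mostly dealt with closed systems. Jitomirskaya, Schulz-Baldes and Stolz [5] proved for lattice models that the Lyapunov exponent vanishes quadratically. They also proved that transfer matrices stay bounded, with high probability, within $N^{-1/2-\delta}$ of the resonance, which gives a lower bound of that order on the conductance. Later work determined spreading exponents and level statistics [6]. Hilke and Flores [7] estimated the conductance peak from the localization length. For phonons, laws for the disorder-averaged heat current are known [8,9], including an $N^{-1/2}$ law analogous to our leading term.

An experiment is done on one sample, so one needs the distribution of the conductance as well as its mean. Gopar and Wölfle [10] obtained a Gaussian law for localized wires from a model of statistically independent resonances. In a microscopic model all energies see the same disorder, and that independence cannot be assumed. We know of no earlier limit theorem for the conductance fluctuations of a random dimer system.

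We prove that the conductance in units of $2e^2/h$ is

$$
g_N=-f'(E_r)\left[\frac{\Phi(y)}{\sigma N^{1/2}}+\sqrt{\frac{\Psi(y)}{\sigma v}}\;\frac{\mathcal Z_N}{N^{3/4}}\right],\qquad y=\sigma\sqrt N\,eV, \tag{1}
$$

where $\mathcal Z_N$ tends to a standard normal variable, in distribution and with all moments. Here $f$ is the Fermi function and $V$ the bias. The constants $\sigma$ and $v$ are given in Eq. (4), and $\Phi$ and $\Psi$ are universal positive functions. The main new step is to expand the response to one block in a Fourier series in energy. Each added block shifts the coefficients by one place, and the variance of the conductance becomes their flux through the origin.

Section II describes the system and its transmission near the resonance. Section III proves the limit theorem, and Sec. IV discusses its consequences.

## II. Analytical results

### A. Electron transmission in DQWSLs

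We use the one-band model of Ref. [2], with effective mass $m^*$ and barriers of height $\Delta E_c$ and thickness $b$. Put $\kappa^2=2m^*E/\hbar^2$ and $\eta^2=2m^*(\Delta E_c-E)/\hbar^2$. Let $M_a(E)\in SL(2,\mathbb R)$ be the transfer matrix of a well of thickness $a$ followed by a barrier. The Bloch phase $\theta$ of the ordered SL obeys

$$
\cos\theta=\tfrac12\operatorname{Tr}M_a=\cos\kappa a\cosh\eta b-\frac{\kappa^2-\eta^2}{2\kappa\eta}\sin\kappa a\sinh\eta b .
$$

Let $\chi(E)=\frac12\operatorname{Tr}M_{a'}$. Each block is independently a dimer, with matrix $M_{a'}^2$ and probability $p\in(0,1)$, or a host cell, with matrix $M_a$. We assume

$$
0<E_r<\Delta E_c,\qquad \chi(E_r)=0,\qquad 0<|\cos\theta(E_r)|<1. \tag{2}
$$

Thus $E_r$ lies inside a host miniband, at a Bloch phase other than $\pi/2$.

The contacts are made of the ordered SL. We model the bias as a staircase: block $n$ is crossed at energy $E_n=E-eVn/N$, and the contacts at $E_0$ and $E_N$. The number $y$ in Eq. (1) is fixed as $N\to\infty$, and $y=0$ is linear response.

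Transfer matrices act as isometries of the hyperbolic plane, which we represent as the unit disc. Inside the miniband, $M_a(E)$ is a rotation by $2\theta$ about a point $o(E)$. Let $M$ be the product of the $N$ block matrices. In flux-normalized Bloch bases the transmission is

$$
\tau_N(E)=|M_{11}|^{-2}=\cosh^{-2}(d/2), \tag{3}
$$

where $d$ is the distance between $M\,o(E_0)$ and $o(E_N)$. We set $\tau_N=0$ if either contact has no propagating wave.

Energies range over a closed interval $J$ of the miniband, with $E_r$ in its interior. We require Furstenberg's condition at every other point of $J$: the group generated by the two block matrices has no finite orbit in the closed disc. Any small enough $J$ qualifies, as shown below. The whole miniband is allowed if it contains no other exceptional energy.

Brackets $\langle\cdot\rangle$ denote the disorder average, and $\langle\cdot\rangle_n$ the average given the first $n$ blocks.

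### B. Scattering by a single block

Every orientation-preserving isometry of the disc has the form

$$
z\mapsto e^{i\alpha}m_\beta(z),\qquad m_\beta(z)=\frac{z+\beta}{1+\bar\beta z}.
$$

Place the origin at $o(E)$. A host cell then has $\alpha=2\theta$ and $\beta=0$. Let $(A,B)$ be the first row of $M_{a'}$ in this basis, so that $\operatorname{Re}A=\chi$ and $|A|^2=1+|B|^2$. Since $M_{a'}^2=2\chi M_{a'}-1$, a dimer has, to first order in $\epsilon=E-E_r$,

$$
\alpha=-4\epsilon\chi'\operatorname{Im}A,\qquad \beta=-2\epsilon\chi' B .
$$

Here $\chi'(E_r)\ne0$, because a discriminant has nonzero derivative inside its bands.

To find $|B|$, note that the group commutator of $M_a$ and $M_{a'}$ has trace $2+4|B|^2\sin^2\theta$. The two matrices differ by free propagation over $a'-a$. Computing the same trace in the plane-wave basis gives

$$
|B|=\frac{\kappa^2+\eta^2}{2\kappa\eta}\,\sinh\eta b\;\left|\frac{\sin\kappa(a-a')}{\sin\theta}\right| .
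$$

This is nonzero at $E_r$, since otherwise $M_{a'}=\pm M_a$, contrary to (2).

If $0<|\cos\theta|<1$, the host rotation has order greater than two. A finite orbit then exists only if the dimer fixes $o(E)$, that is, if $\chi B=0$. This confirms the claim about small intervals $J$.

Now move the origin to a nearby point $q(E)$. To first order, this leaves $\alpha$ unchanged and adds $q(1-e^{-i\alpha})$ to $\beta$. Since $\langle e^{-i\alpha}\rangle\neq1$ at $E_r$, the implicit function theorem gives an analytic $q(E)=O(\epsilon)$ for which $\langle\beta\rangle=0$ exactly. The host cell then has $\beta\simeq2\epsilon\chi'Bp/(1-p)$. Hence, with all quantities taken at $E_r$,

$$
\sigma^2\equiv\langle|\partial_E\beta|^2\rangle=\frac{4p}{1-p}\,\chi'^2|B|^2,\qquad
v\equiv|\langle\partial_E\alpha\rangle|=2(1-p)|\theta'|+4p|\chi'|\sqrt{1+|B|^2}. \tag{4}
$$

The two terms in $v$ add because each phase delay is the same multiple of $\int|\psi|^2dx$ over its block, with $\psi$ the unit-flux wave. We orient the disc so that the delays are positive.

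Introduce the scaled variables

$$
u=\sigma\sqrt N(E-E_r),\qquad u_n=u-yn/N,\qquad \zeta=(1+|u|)/\sqrt N .
$$

We work in the window $|u|\le\epsilon_0\sqrt N$, with $\epsilon_0$ small and fixed. Functions of $u$ are set to zero outside it. After block $n$ we use the frame centred at $q(E_n)$; successive frames differ by $O(N^{-3/2})$. The sample is then described by

$$
r_n=e^{i\alpha_n}m_{\beta_n}(r_{n-1}),\qquad r_0=0,
$$

with independent steps satisfying

$$
\begin{aligned}
\beta_n&=u_nc_n/\sqrt N+O(\zeta^2), & \langle\beta_n\rangle&=O(N^{-3/2}),\\
\alpha_n&=\varphi_n+u_n\nu_n/\sqrt N+O(\zeta^2), & \partial_u\alpha_n&=(\nu_n+O(\zeta))/\sqrt N .
\end{aligned} \tag{5}
$$

The triples $(c_n,\nu_n,\varphi_n)$ are bounded, independent and identically distributed, with $\varphi_n\in\{0,2\theta\}$. They satisfy

$$
\langle c_n\rangle=0,\qquad\langle|c_n|^2\rangle=1,\qquad\langle\nu_n\rangle=\nu\equiv v/\sigma,\qquad\langle e^{-2i\varphi_n}\rangle\ne1. \tag{6}
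$$

We take $2\nu\epsilon_0<\pi$. Write $\tau(z)=1-|z|^2$. The frame origins lie within $O(\zeta)$ of the contact points, so (3) gives

$$
\tau_N(E)=e^{O(\zeta)}\tau(r_N). \tag{7}
$$

### C. Transmission near the resonance

Define

$$
Y=\partial_z-\bar z^2\partial_{\bar z},\qquad \bar Y=\partial_{\bar z}-z^2\partial_z,\qquad\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}.
$$

The fields $Y,\bar Y$ generate isometries, so they commute with the hyperbolic Laplacian $\Delta$. Up to $O(|\beta|^3)$, $m_\beta$ is the time-one flow of $\beta Y+\bar\beta\bar Y$.

Say that $\psi$ has charge $j$ if $\psi(e^{i\alpha}z)=e^{ij\alpha}\psi(z)$. Then $Y$ lowers the charge by one, and $\frac12(Y\bar Y+\bar YY)=\Delta-j^2$ on charge $j$. For radial $\psi$ one has $\bar YY\psi=\Delta\psi$. In particular,

$$
\Delta\tau=-\tau^2,\qquad \Delta\tau^{1/2}=-\tfrac14(1+\tau)\tau^{1/2}. \tag{8}
$$

Let $\psi$ be real and radial. Suppose that $\psi$ and its derivatives along $Y,\bar Y$ up to third order are bounded by $\Lambda\tau^{1/2}$. Taylor's formula and (5) give

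$$
\begin{aligned}
\langle\psi(r_n)\rangle_{n-1}&=\psi+\frac{u_n^2}{N}\left[\Delta\psi+\operatorname{Re}\left(\langle c_n^2\rangle Y^2\psi\right)\right]+O(\Lambda\zeta^3\tau^{1/2}),\\
\langle Y^2\psi(r_n)\rangle_{n-1}&=\langle e^{-2i\varphi_n}\rangle Y^2\psi+O(\Lambda\zeta\tau^{1/2}),
\end{aligned}
$$

with the right sides evaluated at $r_{n-1}$. We remove the charged term by the standard device of a perturbed test function [11]. Put

$$
\psi^{[n]}=\psi+\frac{u_n^2}{N}\operatorname{Re}\frac{\langle c_n^2\rangle\,Y^2\psi}{1-\langle e^{-2i\varphi_n}\rangle}.
$$

Then

$$
\langle\psi^{[n]}(r_n)\rangle_{n-1}=\psi^{[n-1]}+\frac{u_n^2}{N}\Delta\psi+O(\Lambda\zeta^3\tau^{1/2}). \tag{9}
$$

Apply this to $\psi=\tau^{1/2}$. For large $N$ we have $\zeta^3\le C\epsilon_0u_n^2/N+CN^{-3/2}$. For small $\epsilon_0$, Eqs. (8) and (9) therefore imply

$$
\langle\tau(r_n)^{1/2}\rangle\le C\exp\Big(-\frac cN\sum_{j\le n}u_j^2\Big). \tag{10}
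$$

Fix a smooth real function $F$ on $[0,1]$ with $F(0)=0$. The conductance corresponds to $F=\tau$, and the shot noise to $F=\tau(1-\tau)$. Set

$$
\mathcal T_F(s)=\big[e^{s\Delta}F(\tau)\big](0),\qquad U_n=e^{s_n\Delta}F(\tau),\qquad s_n=\frac1N\sum_{j>n}u_j^2 .
$$

Up to $O((1+|u|)/N)$, the total $s_0$ equals

$$
s(u)=(u-y/2)^2+y^2/12 .
$$

Let $\mathcal D$ be any product of $Y$ and $\bar Y$. Since $Y\tau=-\bar z\tau$, we have $|\mathcal DF(\tau)|\le C\tau$. Commuting $\mathcal D$ with $e^{s\Delta}$ and using (8) gives

$$
|\mathcal DU_n|\le Ce^{-s_n/4}\tau^{1/2}. \tag{11}
$$

Write $X=O_*(\delta)$ if for every $k$ there are $C,c>0$ such that $\langle|X(u)|^k\rangle^{1/k}\le C\delta e^{-cu^2}$, uniformly in $n$, $N$ and $u$. This notation absorbs powers of $u$. By Minkowski's inequality, the $L^1(du)$ and $L^2(du)$ norms of such an $X$ are of order $\delta$ in every moment. Equations (10) and (11) give $\mathcal DU_n(r_n)=O_*(1)$.

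By (9), the sequence $U_n^{[n]}(r_n)$ is a martingale apart from a drift $O_*(N^{-3/2})$ per step. Its martingale increments equal their first-order Taylor term plus martingale differences of size $O_*(1/N)$. Summing, and applying Burkholder's inequality to these remainders, we obtain with (7)

$$
F(\tau_N)=\mathcal T_F(s(u))+\frac{2}{\sqrt N}\operatorname{Re}\sum_{n=1}^{N}c_nu_{n-1}YU_{n-1}(r_{n-1})+O_*(N^{-1/2}). \tag{12}
$$

### D. Correlations between different energies

Put $u_t=u-yt$ for $0\le t\le1$. Let $\mathcal B$ be a complex Brownian motion with $\langle|\mathcal B_t|^2\rangle=t$. For real $\omega$, define

$$
dz^\omega=u_t\left(e^{-i\omega t}d\mathcal B-(z^\omega)^2e^{i\omega t}d\bar{\mathcal B}\right)-u_t^2z^\omega dt,\qquad z^\omega_0=0. \tag{13}
$$

Each $z^\omega$ has a rotation-invariant law and generator $\frac12u_t^2(Y\bar Y+\bar YY)$. Such diffusions are familiar for weakly random media [11,12]. We need the following version of that limit.

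**Lemma 1.** Let $\Theta_n=\sum_{j\le n}\alpha_j$ and $z_n=e^{-i\Theta_n}r_n$. Take finitely many convergent sequences of values of $u$ such that, for each pair, $\nu\sqrt N(u'-u)$ has a limit $\omega\in[-\infty,\infty]$. Then the processes $z_{\lfloor tN\rfloor}$ converge jointly to solutions of (13). Sequences at finite separation share one Brownian motion, with frequency offset $\omega$. Groups at infinite separation have independent Brownian motions. Moreover, if $u'-u\to0$, then

$$
\max_n\left|\Theta_n(u')-\Theta_n(u)-\nu(u'-u)n/\sqrt N\right|\to0\quad\text{in probability.} \tag{14}
$$

*Proof.* Equation (14) follows from the last relation in (5) and Doob's inequality.

With $\xi_n=\beta_ne^{-i\Theta_{n-1}}$ we have $z_n=m_{\xi_n}(z_{n-1})$, so

$$
z_n-z_{n-1}=\xi_n-\bar\xi_nz_{n-1}^2-|\xi_n|^2z_{n-1}+\bar\xi_n^2z_{n-1}^3+O(N^{-3/2}). \tag{15}
$$

The conditional mean of $\xi_n$ is $O(N^{-3/2})$. The conditional covariances at two energies contain the phases $P_n^\pm=e^{-i(\Theta_n(u')\pm\Theta_n(u))}$. With $x=(u'-u)/\sqrt N$, these obey

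$$
\begin{aligned}
P_n^+-P_{n-1}^+&=\big(e^{-2i\varphi_n}-1+O(N^{-1/2})\big)P^+_{n-1},\\
P_n^--P_{n-1}^-&=-ix\big(\nu_n+O(N^{-1/2})\big)P^-_{n-1}.
\end{aligned}
$$

Sum over $n\le tN$, and split $e^{-2i\varphi_n}$ and $\nu_n$ into their means and centred parts. By (6), in root mean square,

$$
\frac1N\sum_{n\le tN}P_n^+=O(N^{-1/2}),\qquad\frac1N\sum_{n\le tN}P_n^-=O\Big(\frac1{N|x|}+N^{-1/2}\Big).
$$

At finite separation, (14) gives instead $P^-_{\lfloor tN\rfloor}\to e^{-i\omega t}$.

Martingales with uniformly small jumps, whose conditional covariances have continuous deterministic limits, converge to the corresponding Gaussian processes [13]. Hence $\sum\xi_n\to\int u_te^{-i\omega t}d\mathcal B$ jointly, with the stated independence. Also $\sum|\xi_n|^2\to\int u_t^2dt$ and $\sum\bar\xi_n^2\to0$, and these two sums have bounded total variation. Solutions of stochastic equations with Lipschitz coefficients are stable under such convergence of the driving terms [14], so (15) converges to (13). ∎

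Define the two-energy covariance and its integral by

$$
C(u,\omega)=\operatorname{Cov}\left[F(\tau(z_1^0)),F(\tau(z_1^\omega))\right],\qquad D(u)=\int_{-\infty}^\infty C(u,\omega)\,d\omega . \tag{16}
$$

**Lemma 2.** One has $C(u,\omega)=O\big(e^{-cu^2}/(1+\omega^2)\big)$ and

$$
D(u)\ge2\pi\,\mathcal T_F'(s(u))^2\int_0^1u_t^4\,dt. \tag{17}
$$

*Proof.* Let $U_t=\exp\big(\Delta\int_t^1u_{t'}^2dt'\big)F(\tau)$. For $j\ge0$, Itô's formula along $z^\omega$ gives

$$
d(Y^jU_t)=-j^2u_t^2\,Y^jU_t\,dt+u_t\left(e^{-i\omega t}Y^{j+1}U_t\,d\mathcal B+e^{i\omega t}\bar YY^jU_t\,d\bar{\mathcal B}\right). \tag{18}
$$

Put $K_j(t)=\langle Y^jU_t(z_t^0)\,\overline{Y^jU_t(z_t^\omega)}\rangle$. Define $R_j$ in the same way with $\bar YY^j$ in place of $Y^j$. Then

$$
C(u,\omega)=2\operatorname{Re}\int_0^1u_t^2e^{i\omega t}K_1\,dt, \tag{19}
$$

and for $j\ge1$,

$$
\dot K_j=u_t^2\left(-2j^2K_j+e^{i\omega t}K_{j+1}+e^{-i\omega t}R_j\right),\qquad K_j(0)=0. \tag{20}
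$$

By (8) and (11), the functions $K_j$, $R_j$ and their time derivatives are $O(e^{-cu^2})$, uniformly in $\omega$. Solving (20) and integrating by parts once gives $K_j=O(e^{-cu^2}/|\omega|)$.

Now integrate (19) by parts and insert (20). Every term is $O(e^{-cu^2}/\omega^2)$, except possibly $2\operatorname{Re}\big[(i/\omega)\int u_t^4R_1dt\big]$. That term vanishes because $\bar YYU_t=\Delta U_t$ is real.

For (17), iterate (18) once, using $\langle Y^2U_t\rangle=0$ and $\langle\Delta U_t\rangle=\mathcal T_F'(s(u))$. The component of $F(\tau(z_1^\omega))$ in the second Wiener chaos is

$$
2\operatorname{Re}\iint_{t'<t}k(t,t')e^{-i\omega(t-t')}d\bar{\mathcal B}_{t'}d\mathcal B_t,\qquad k(t,t')=\mathcal T_F'(s(u))\,u_tu_{t'}\,e^{-\int_{t'}^tu_x^2dx}.
$$

Its covariance is $2\iint_{t'<t}k^2\cos\omega(t-t')\,dt\,dt'$. The Fejér integral of this over $\omega$ is $2\pi\int k(t,t)^2dt$. The other chaos components are orthogonal to it and form a stationary process in $\omega$, so their Fejér integrals are nonnegative. ∎

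## III. Transport through a DQWSL

We now integrate over energy. Let $W_N(E)$ be real, uniformly bounded weights on $J$, and put $w_N(u)=W_N(E_r+u/\sigma\sqrt N)$. Assume that for almost every $u$, $w_N(u')\to w(u)$ as $N\to\infty$ and $u'\to u$. This covers a fixed temperature, a temperature of order $N^{-1/2}$, and a sharp bias window. Define

$$
S_N=\sigma\sqrt N\int_JW_N(E)F(\tau_N(E))\,dE-\int w_N(u)\,\mathcal T_F(s(u))\,du .
$$

**Theorem.** Under the assumptions of Sec. II A, $N^{1/4}S_N$ converges, in distribution and with all moments, to a centred normal variable of variance

$$
\frac\sigma v\int w(u)^2D(u)\,du .
$$

Moreover, $S_N=o(N^{-1/4+\delta})$ almost surely for every $\delta>0$.

The proof occupies Secs. III A–C.

### A. Energies away from the resonance

At an energy of $J$ outside the window, Furstenberg's theorem [15] gives $\ell^{-1}\langle\ln|M_\ell\cdots M_1x|\rangle\to\gamma>0$, uniformly over unit vectors $x$. Here $M_1,M_2,\dots$ are the block matrices. So for some $\ell$ and some small $t>0$,

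$$
\sup_x\langle|M_\ell\cdots M_1x|^{-t}\rangle<1 .
$$

This inequality persists when each of the $\ell$ energies is changed slightly. Iteration and compactness give $\langle\|M\|^{-t}\rangle\le Ce^{-cN}$ for the biased sample, uniformly outside the window.

The point $o(E)$ lies within distance $\ln(C/|\sin\theta|)$ of a fixed base point. Hence (3) gives $\tau_N\le N^C\|M\|^{-2}$, except on a set of measure $O(N^{-2})$ near the band edges of the contacts. Since $\tau_N\le1$, energies outside the window contribute $O(N^{-3/2})$ to $S_N$ in every moment.

### B. Size of the fluctuations

For a function $g$ on the window, define

$$
\hat g(k)=\Big(\frac{\nu}{2\pi\sqrt N}\Big)^{1/2}\int g(u)\,e^{-ik\nu u/\sqrt N}du,\qquad k\in\mathbb Z .
$$

The window is shorter than one period. With $\|\cdot\|$ the $L^2(du)$ norm, we therefore have

$$
\sum_k|\hat g(k)|^2=\|g\|^2,\qquad\sup_k|\hat g(k)|\le CN^{-1/4}\int|g|\,du. \tag{21}
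$$

Put $X_n(u)=w_Nu_nYU_n(r_n)$ and $x_n=\hat X_n(0)$. Note that $X_0=0$. Integrating (12) gives, in every moment,

$$
N^{1/4}S_N=\sqrt{\frac{2\pi}\nu}\,\sum_{n=1}^N2\operatorname{Re}(c_nx_{n-1})+O(N^{-1/4}). \tag{22}
$$

This martingale is controlled by

$$
Q=\sum_{n<N}|x_n|^2 .
$$

The second bound in (21) gives only $Q=O(\sqrt N)$. To do better we use the evolution of $X_n$. Since $YU_n$ has charge $-1$, Eq. (5) yields

$$
X_n=e^{-i\tilde\varphi_n}e^{-i\nu u/\sqrt N}(X_{n-1}+d_n),\qquad \tilde\varphi_n=\varphi_n-\nu yn/N^{3/2}. \tag{23}
$$

Here $d_n=d_n'+O_*(1/N)$, where

$$
d_n'=N^{-1/2}\left[\bar c_n\,g^{(0)}_{n-1}-i(\nu_n-\nu)\,g^{(1)}_{n-1}+c_n\,g^{(2)}_{n-1}\right], \tag{24}
$$

$$
g_n^{(0)}=w_Nu_n^2\,\Delta U_n(r_n),\qquad g_n^{(j)}=w_Nu_n^2\,Y^jU_n(r_n)\quad(j=1,2).
$$

The $d'_n$ are martingale differences of size $O_*(N^{-1/2})$.

The phase $\tilde\varphi_n$ does not depend on $u$. In Fourier coefficients, (23) is therefore a shift:

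$$
\hat X_n(k)=e^{-i\tilde\varphi_n}\left[\hat X_{n-1}(k+1)+\hat d_n(k+1)\right]. \tag{25}
$$

Iterating gives

$$
|x_n|=\Big|\sum_{j\le n}e^{i(\tilde\varphi_1+\dots+\tilde\varphi_{j-1})}\,\hat d_j(n-j+1)\Big| .
$$

Regard the $j$th summand as a vector indexed by $n$, equal to zero for $n<j$. By (21), its $\ell^2$ norm is at most $\|d_j\|$. The vectors built from the $d_j'$ are martingale differences. Burkholder's inequality in Hilbert space bounds their sum in every moment, because there are $N$ of them, each of size $N^{-1/2}$. The $N$ remainders of size $1/N$ are handled by the triangle inequality.

Thus all moments of $Q$ are bounded. By (22) and Burkholder's inequality, so are all moments of $N^{1/4}S_N$. The almost sure statement follows from the Borel–Cantelli lemma. It remains to prove convergence in distribution.

### C. The Gaussian law

A martingale array is asymptotically normal if the sum of the fourth moments of its increments tends to zero and its conditional variance tends in probability to a constant [16]. The conditional variance in (22) is

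$$
\frac{4\pi}\nu\Big[Q+\operatorname{Re}\Big(\langle c_1^2\rangle\sum_{n<N}x_n^2\Big)\Big]. \tag{26}
$$

*Step 1: fourth moments and the second term of (26).* By (21), $x_n=O(N^{-1/4})$ in every moment. Hence $\max_n|x_n|\to0$ in every moment, and

$$
\sum_{n<N}\langle|x_n|^4\rangle\le\langle Q\max_n|x_n|^2\rangle\to0. \tag{27}
$$

Equations (21) and (23) also give $x_n=e^{-i\varphi_n}x_{n-1}+O(N^{-3/4})$. Square this and sum over $n$. By the Cauchy–Schwarz inequality and the bound on $\langle Q\rangle$,

$$
\Big\langle\Big|\sum_n(1-e^{-2i\varphi_n})x_{n-1}^2\Big|\Big\rangle=O(N^{-1/4}).
$$

Replacing $e^{-2i\varphi_n}$ by its mean changes the sum by a martingale, whose variance tends to zero by (27). That mean differs from one, so $\sum x_n^2\to0$ in probability.

*Step 2: a smoothed version of $Q$.* Let $\varrho$ be a smooth even probability density, positive on $(-1,1)$ and zero elsewhere. For $\delta>0$, let $\rho(k)\propto\varrho(k/\delta N)$ be a probability on $\mathbb Z$. Define

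$$
Q^\delta=\sum_{n<N}\sum_k\rho(k)|\hat X_n(k)|^2 .
$$

Writing $u'=u+\omega/\nu\sqrt N$ and $\tilde\rho(\omega)=\sum_k\rho(k)e^{ik\omega/N}$, we have

$$
Q^\delta=\frac1{2\pi}\iint du\,d\omega\;\tilde\rho(\omega)\,\frac1N\sum_{n<N}X_n(u)\overline{X_n(u')} . \tag{28}
$$

Only $|\omega|\le\pi N$ contributes. There, two summations by parts give $|\tilde\rho(\omega)|\le C(1+\delta|\omega|)^{-2}$. Also $\tilde\rho(\omega)\to\tilde\varrho(\delta\omega)$, where $\tilde\varrho$ is the characteristic function of $\varrho$.

By Lemma 1, including (14), the mean of the average over $n$ in (28) tends to $w(u)^2\int_0^1u_t^2e^{i\omega t}K_1dt$. The averages belonging to two different values of $u$ become independent. They are $O_*(1)$, so dominated convergence applies to the first two moments of $Q^\delta$. With (19), we obtain in mean square

$$
Q^\delta\to\frac1{4\pi}\iint w(u)^2\,\tilde\varrho(\delta\omega)\,C(u,\omega)\,du\,d\omega . \tag{29}
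$$

By Lemma 2, the right side tends to $(4\pi)^{-1}\int w^2D\,du$ as $\delta\to0$.

*Step 3: charged functions have little weight near $k=0$.* Put $\|g\|_\delta^2=\sum_{|k|\le2\delta N}|\hat g(k)|^2$. Let $\varepsilon(\delta,N)$ be the maximum of $\langle\|g\|_\delta^4\rangle^{1/4}$ over $n\le N$ and $g\in\{X_n,g_n^{(1)},g_n^{(2)}\}$. We claim that

$$
\lim_{\delta\to0}\limsup_{N\to\infty}\varepsilon(\delta,N)=0. \tag{30}
$$

All moments of $\|g\|$ are bounded, so it suffices to treat $\langle\|g\|_\delta^2\rangle$. Bound the indicator of $|k|\le2\delta N$ by $C\delta N$ times the weight $\rho$ of width $4\delta N$. Computing as in (28), with $\omega=\omega'/\delta$, gives

$$
\langle\|g\|_\delta^2\rangle\le C\iint\frac{du\,d\omega'}{(1+|\omega'|)^2}\,\Big|\big\langle g(u)\overline{g(u')}\big\rangle\Big|,\qquad u'=u+\frac{\omega'}{\delta\nu\sqrt N}.
$$

If (30) failed, it would fail along a sequence with $\delta\to0$, $\delta\sqrt N\to\infty$ and $n/N$ convergent. Fix $u$ and $\omega'\ne0$. Along that sequence $u'\to u$, while $|\omega|\to\infty$.

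By (14), the relative phase $\Theta_n(u')-\Theta_n(u)$ is deterministic up to $o(1)$. By Lemma 1, $z_n(u)$ and $z_n(u')$ become independent, with rotation-invariant laws. A function of nonzero charge has mean zero under such a law. Hence the integrand tends to zero, and dominated convergence gives a contradiction.

*Step 4: comparison of $Q$ and $Q^\delta$.* Define

$$
\lambda(k)=\mathbf 1_{k\ge1}-\sum_{j<k}\rho(j),\qquad H_n=\sum_k\lambda(k+1)|\hat X_n(k)|^2 .
$$

For large $N$, $\lambda$ is supported in $|k|<2\delta N$, and $|\lambda|\le1$. It satisfies

$$
\lambda(k+1)-\lambda(k)=\mathbf 1_{k=0}-\rho(k),\qquad\lambda(k)+\lambda(-k)=\rho(k)\quad(k\ge1). \tag{31}
$$

By (25), $H_n=\sum_k\lambda(k)|\hat X_{n-1}(k)+\hat d_n(k)|^2$. Subtract $H_{n-1}$, use the first relation in (31), and sum over $n$. This gives the exact flux identity

$$
Q-Q^\delta=-H_N+2\operatorname{Re}\sum_{n,k}\lambda(k)\overline{\hat X_{n-1}(k)}\,\hat d_n(k)+\sum_{n,k}\lambda(k)|\hat d_n(k)|^2 . \tag{32}
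$$

We estimate the mean modulus of each term, writing $\varepsilon=\varepsilon(\delta,N)$.

The first term is at most $\|X_N\|_\delta^2$ in modulus, which contributes $O(\varepsilon^2)$.

In the second term, the part containing $d'_n$ is a martingale. Its variance is at most $C\sum_n\langle\|X_{n-1}\|_\delta^2\|d_n'\|^2\rangle=O(\varepsilon^2)$. The remainders $d_n-d_n'$ contribute $O(\varepsilon)$.

In the third term, (24) allows us to replace $d_n$ by $N^{-1/2}\bar c_ng^{(0)}_{n-1}$ at a total cost $O(\varepsilon+N^{-1/2})$. The function $g^{(0)}$ has charge zero, so Step 3 does not apply to it. However, it is real, and hence $|\hat g^{(0)}(k)|$ is even in $k$. The second relation in (31) and Eq. (21) give

$$
\Big|\sum_k\lambda(k)|\hat g^{(0)}(k)|^2\Big|\le2\sup_k|\hat g^{(0)}(k)|^2=O(N^{-1/2}).
$$

Altogether $\langle|Q-Q^\delta|\rangle\le C(\varepsilon+N^{-1/2})$. Let $N\to\infty$ and then $\delta\to0$. By (29) and (30), $Q$ tends in probability to $(4\pi)^{-1}\int w^2D\,du$. Therefore (26) tends to $\nu^{-1}\int w^2D\,du$, and the theorem follows. ∎

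### D. Conductance and current

At a fixed positive temperature, the Landauer current is $I_N=(2e^2/h)g_NV$, where

$$
g_N=\int_J\frac{f(E-eV)-f(E)}{eV}\,\tau_N(E)\,dE .
$$

For $V=0$ the weight is $-f'(E)$. In either case $w_N(u)=-f'(E_r)+O(\zeta)$.

For $F=\tau$, the Mehler–Fock transform gives the classical mean transmission [11,17],

$$
\mathcal T(s)=2\pi\int_0^\infty\frac{k\sinh\pi k}{\cosh^2\pi k}\,e^{-(k^2+1/4)s}\,dk .
$$

The theorem now yields Eq. (1), with

$$
\Phi(y)=\int\mathcal T(s(u))\,du=2\pi^{3/2}\int_0^\infty\frac{k\sinh\pi k}{\cosh^2\pi k}\,\frac{e^{-(k^2+1/4)y^2/12}}{\sqrt{k^2+1/4}}\,dk, \tag{33}
$$

$$
\Psi(y)=\int D(u)\,du\;\ge\;2\pi\int du\;\mathcal T'(s(u))^2\int_0^1(u-yt)^4dt\;>\;0. \tag{34}
$$

Neither function depends on the SL, since (13) contains no material parameter. The strict inequality in (34) shows that the exponent $3/4$ is exact.

In particular, for each $y$ and almost every sequence of blocks,

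$$
NI_N\to-\frac{2e}{h}\,\frac{f'(E_r)}{\sigma^2}\;y\,\Phi(y). \tag{35}
$$

By (33), $\Phi(y)\le\Phi(0)e^{-y^2/48}$. The limiting characteristic therefore rises linearly, reaches a maximum at a bias $eV$ of order $1/\sigma\sqrt N$, and falls to zero at large $y$.

## IV. Conclusions

We have found the asymptotic distribution of the dc conductance of a random dimer SL, for any dimer concentration and without assuming a small contrast between the wells. The resonance of Ref. [2] produces a conductance of order $N^{-1/2}$ in almost every sample, with Gaussian fluctuations of order $N^{-3/4}$. Near the resonance the proof uses only (5)–(7). It therefore applies to other chains of independent blocks that satisfy these relations, including the tight-binding random dimer model at generic parameters.

The results suggest two measurements. Over SLs grown with different random sequences, the linear conductance should obey

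$$
\frac{\operatorname{Var}g_N}{\langle g_N\rangle^2}\simeq\frac{\Psi(0)}{\Phi(0)^2}\,\frac{\sigma}{v\sqrt N}.
$$

This ratio is independent of the temperature and of the Fermi level, and $\sigma/v$ is fixed by the growth parameters through (4). In single samples of different lengths, plots of $NI_N$ against $\sqrt N\,V$ should collapse onto the curve (35).

These statements concern coherent single-channel transport, with contacts made of the ordered SL and a staircase bias. The anomalous case $\theta(E_r)=\pi/2$ is not covered. The function $\Psi$ is determined by the absolutely convergent integrals (16) and (34), but we have not found a closed form for it.

## References

1. D. H. Dunlap, H.-L. Wu and P. Phillips, Phys. Rev. Lett. **65**, 88 (1990).
2. F. Domínguez-Adame, A. Sánchez and E. Diez, Phys. Rev. B **50**, 17736 (1994), arXiv:cond-mat/9408002.
3. E. Diez, A. Sánchez and F. Domínguez-Adame, Phys. Rev. B **50**, 14359 (1994); E. Diez *et al.*, arXiv:cond-mat/9610078.
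4. V. Bellani *et al.*, Phys. Rev. Lett. **82**, 2159 (1999).
5. S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).
6. S. Jitomirskaya and H. Schulz-Baldes, Commun. Math. Phys. **273**, 601 (2007); P. D. Hislop and F. Nakano, arXiv:2508.21215; F. Nakano and X. Xia, arXiv:2611.32132.
7. M. Hilke and J. C. Flores, arXiv:cond-mat/9709003.
8. J. B. Keller, G. C. Papanicolaou and J. Weilenmann, Commun. Pure Appl. Math. **31**, 583 (1978); T. Verheggen, Commun. Math. Phys. **68**, 69 (1979).
9. O. Ajanki and F. Huveneers, Commun. Math. Phys. **301**, 841 (2011).
10. V. A. Gopar and P. Wölfle, Europhys. Lett. **71**, 966 (2005).
11. J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).
12. E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).
13. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Theorem 7.1.4.
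14. T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991), Theorem 5.4.
15. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chaps. II and III.
16. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic, 1980), Corollary 3.1.
17. G. C. Papanicolaou, SIAM J. Appl. Math. **21**, 13 (1971); A. A. Abrikosov, Solid State Commun. **37**, 997 (1981).
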